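\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title{Periodic diffeomorphisms of simply connected 5--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar found the conditions on the second homology and the second
Stiefel--Whitney class under which a simply connected compact 5--manifold has
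a fixed point free circle action. We prove that each of these conditions is
already forced by one homologically trivial diffeomorphism of finite order,
and we find the exact order at which it takes effect. This decides, for every
prime power $n$, which simply connected compact 5--manifolds have such a
diffeomorphism of order $n$. For general $n$ there is a further obstruction,
coming from units in cyclotomic fields.
\end{abstract}

\maketitle
\tableofcontents

A nontrivial circle action on a manifold contains diffeomorphisms of every
finite order, and all of them induce the identity on homology. Given an
obstruction to circle actions, one can therefore ask how much of the circle it
really uses. This paper answers the question for the obstructions on
5--manifolds found by Koll\'ar \cite{kol}. A single finite subgroup is enough.
Moreover, the obstructions appear one at a time as the subgroup grows, and for
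cyclic $p$-groups acting on simply connected manifolds there are no others.

\begin{defn}\label{inv.defn}
Manifolds and actions are differentiable, and a compact 5--manifold $L$ is
connected and has no boundary. A diffeomorphism of $L$, or an action on $L$, is
{\it homologically trivial} if it induces the identity on $H_*(L,\Z)$. As in
\cite{kol}, write
$$
H_2(L,\Z)=\Z^k+T,\qquad T=\sum_{p,i}(\Z/p^i)^{c(p^i)},
$$
and view $w_2$ as a map $H_2(L,\Z)\to\Z/2$. The Barden invariant $i(L)$ is $0$
if $w_2=0$. Otherwise it is the least $j$ such that $w_2$ is nonzero on an
element of order $2^j$, and it is $\infty$ if there is no such $j$. For a prime
$p$ and a positive integer $n$ put
$$
s_p(n):=\#\{i\geq 1:\ c(p^i)>0\ \text{ and }\ p^{i+1}\mid n\}.
$$
\end{defn}

\begin{say}[Koll\'ar's conditions]\label{kol.say}
By \cite[Thm.2]{kol}, a compact 5--manifold with $H_1(L,\Z)=0$ and a fixed
point free circle action has the following properties.
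\begin{enumerate}
\item $\#\{i:c(p^i)>0\}\leq k+1$ for all primes $p$.
\item $i(L)\in\{0,1,\infty\}$.
\item $\#\{i:c(2^i)>0\}\leq k$ when $i(L)=\infty$.
\end{enumerate}
By \cite[Thm.3]{kol}, every simply connected $L$ with these properties has such
an action.
\end{say}

Our first result replaces the circle by a finite cyclic group, with no
assumption on fixed points.

\begin{thm}\label{main.thm}
Suppose that a compact 5--manifold $L$ with $H_1(L,\Z)=0$ has a homologically
trivial diffeomorphism of order $n$. Then:
\begin{enumerate}
\item $s_p(n)\leq k+1$ for all primes $p$.
\item If $n$ is even, then $i(L)\in\{0,1,\infty\}$.
\item If $i(L)=\infty$, then $s_2(n)\leq k$.
\end{enumerate}
\end{thm}

For sufficiently divisible $n$ these are the conditions (\ref{kol.say}.1--3).
To state the converse, call a prime $p\mid n$ {\it critical} if $s_p(n)$ attains
its bound in (\ref{main.thm}.1) or (\ref{main.thm}.3) and, in addition,
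$c(p^j)>0$ for some $j$ with $p^{j+1}\nmid n$. A squarefree $n$ has no critical
primes.

\begin{thm}\label{main.thm.2}
Let $L$ be a simply connected compact 5--manifold and $n$ a prime power. A
homologically trivial diffeomorphism of $L$ of order $n$ exists if and only if
(\ref{main.thm}.1--3) hold.

The same is true for every $n$ that has no critical prime.
\end{thm}

\begin{exmp}
Let $L$ be a simply connected spin rational homology sphere, and let
$p^{i_1}<p^{i_2}<\cdots$ be the powers of $p$ with $c(p^i)>0$. If there are at
least two of them, then (\ref{kol.say}.1) fails. By (\ref{main.thm.2}), $L$ then
has a homologically trivial diffeomorphism of order $p^N$ exactly when
$N\leq i_2$.

The simply connected nonspin 5--manifold with $H_2=(\Z/4)^2$ has a
homologically trivial diffeomorphism of order $n$ exactly when $n$ is odd.
\end{exmp}

\begin{cor}\label{circle.cor}
Let $L$ be a simply connected compact 5--manifold. Let $n_0$ be the exponent of
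$T$ times the product of the primes dividing $|T|$. The following are
equivalent.
\begin{enumerate}
\item $L$ has a fixed point free circle action.
\item $L$ has diffeomorphisms of every finite order.
\item $L$ has a homologically trivial diffeomorphism of order $n_0$.
\end{enumerate}
\end{cor}

It is natural to expect that (\ref{main.thm}.1--3) are sufficient for all $n$.
This is false, so the existence problem cannot be solved one prime at a time.

\begin{thm}\label{main.thm.3}
Let $L$ be the simply connected compact 5--manifold with
$$
H_2(L,\Z)=(\Z/13)^2+(\Z/13^2)^2+(\Z/19)^2.
$$
It has homologically trivial diffeomorphisms of order $13^2$ and of order
$19^2$, but none of order $13^2\cdot 19^2$.
\end{thm}

We do not give a complete answer for composite $n$ with a critical prime.

\begin{say}[Earlier work]
The closest work is \cite{kol}. Propositions \ref{w2.prop} and \ref{count.prop}
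are the finite group counterparts of results in Sections 4 and 2 of that paper,
and we also borrow from it the use of a Leray spectral sequence over the orbit
space. Semifree circle actions with fixed circles on simply connected
5--manifolds were classified in \cite{hks}.

In dimension 4, Edmonds \cite{edm} constructed a homologically trivial, locally
linear $\Z/p$-action on every simply connected closed manifold, for each prime
$p>3$. The idea of building actions from invariant links with prescribed
linking numbers, used in (\ref{link.const}), comes from that work. The
polynomial $1+t+\cdots+t^{q-1}$ is used in (\ref{tube.lem}) much as in
\cite{swan}.

The relation between large finite abelian groups and tori acting on a manifold
is surveyed in \cite[Sec.3]{mun}. As explained there, the aspherical manifolds
of \cite{cwy} have actions of arbitrarily large cyclic groups but no circle
action.
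\end{say}

For a circle action, $T$ can be read off from the branch surfaces of the
4--dimensional quotient. For a cyclic $p$-group the fixed sets are
3--manifolds with no Seifert structure given, and that formula is not
available. Its replacement is (\ref{key.prop}): if $p^j$ is smaller than the
order of the group and $c(p^j)>0$, then there is a fixed 3--manifold whose
pointwise stabilizer has order exactly $p^j$. Counting the fixed 3--manifolds
gives (\ref{main.thm}). Theorem \ref{main.thm.3} comes from congruences between
Reidemeister torsions. The actions in (\ref{main.thm.2}) are built by
equivariant surgery, and the resulting manifolds are identified by the
following classification.

\begin{thm}[\cite{smale,barden}]\label{sb.thm}
The group $H_2(L,\Z)$ and the number $i(L)$ determine a simply connected
compact 5--manifold up to diffeomorphism. The cases that occur are $T\cong A+A$
with any $w_2$, and $T\cong A+A+\Z/2$ with $i(L)=1$. Here $k$ and the finite
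abelian group $A$ are arbitrary.
\end{thm}

Surgery on circles makes any orientable compact 5--manifold simply connected,
without changing $T$ or $w_2|_T$. So for all such manifolds
$$
c(p^i)\ \text{ is even, unless $p^i=2$ and $i(L)=1$.}
\eqno{(\ref{sb.thm}.1)}
$$

\section{The equivariant cohomology groups}

In Sections 1--4, $L$ is a compact 5--manifold with $H_1(L,\Z)=0$, and $G$ is a
finite cyclic group acting effectively and homologically trivially on $L$.
Coefficients are $\Z$ unless shown.

\begin{say}\label{setup.say}
The cohomology groups of $L$ are $\Z,\,0,\,\Z^k,\,\Z^k+T,\,0,\,\Z$, where we
identify $H^3(L)$ with $H_2(L)$. The group $G$ acts trivially on them, and also
on $H^2(L,A)=\Hom(H_2(L),A)$ for every abelian group $A$.

For $K\subset G$ and a $K$-space $Y$, let $Y_K\to BK$ be the Borel construction
and $H^*_K(Y):=H^*(Y_K)$; see \cite[Chap.VII]{bre}. The restriction of
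$y\in H^*_K(Y)$ to a fixed point $x$ is written $y(x)\in H^*(K)$. We use the
spectral sequence
$$
E_2^{a,b}=H^a(K,H^b(L,A))\Rightarrow H^{a+b}_K(L,A).
$$
If $L^K\neq\emptyset$, all differentials into its bottom row vanish.

Recall that $H^*(K)=\Z[u]/(|K|u)$ with $\deg u=2$. For $K'\subset K$ the
transfer $H^2(K')\to H^2(K)$ takes a generator to $[K:K']u$, so it is
injective.
\end{say}

\begin{lem}\label{coh.lem}
Let $K\subset G$ be a subgroup.
\begin{enumerate}
\item The sequence $0\to H^2(K,A)\to H^2_K(L,A)\to H^2(L,A)$ is exact. The last
map is onto if $A=\Z$ or if $L^K\neq\emptyset$.
\item The map $H^3_K(L)\to H^3(L)$ is injective. Its image contains the kernel
of a homomorphism $\alpha_K:T\to\Z/|K|$, and $\alpha_K=0$ if
$L^K\neq\emptyset$.
\item Let $K$ be a nontrivial $p$-group and $F$ the fixed set of its subgroup
of order $p$. If $z\in H^3_K(L)$ restricts to $0$ in $H^3_K(F)$, then
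$z\in|K|\cdot H^3(L)$.
\item For $y\in H^4_K(L)$ and $g\in G$, the difference $y(gx)-y(x)$ is
independent of $x\in L^K$.
\end{enumerate}
\end{lem}

Proof. Part (1) and the injectivity in (2) follow from $H^1(L,A)=0$,
$H^3(K)=0$ and $H^1(K,\Z^k)=0$. The Bockstein $H^2(L,\Q/\Z)\to T$ is onto with
divisible kernel. Hence
$$
d_3:H^2(L,\Q/\Z)\to H^3(K,\Q/\Z)\cong\Z/|K|
$$
factors through $T$, and this defines $\alpha_K$. A class killed by $d_3$ lifts
to $H^2_K(L,\Q/\Z)$, and taking the Bockstein of the lift proves (2).

In (3), $K$ acts freely outside $F$, so $H^7_K(L,F)=H^7(L/K,F/K)=0$. Since $z$
comes from $H^3_K(L,F)$, we get $u^2z=0$. This product is represented by the
class of $z$ in $E_2^{4,3}=H^3(L)/|K|H^3(L)$. No differential hits that group,
because $E_2^{2,4}=E_2^{1,5}=0$. This proves (3).

For (4) we use the homology spectral sequence. The kernel $R$ of
$H_3(L_K)\to H_3(K)$ sits in an exact sequence
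$$
0\to E^\infty_{0,3}\to R\to E^\infty_{1,2}\to 0,
$$
and $g$ acts trivially on both ends. The differentials into
$E^2_{0,3}=H_3(L)=\Z^k$ start from finite groups, so $E^\infty_{0,3}$ is
torsion free. Therefore $g$ fixes every torsion element of $R$.

A point $x\in L^K$ gives a map $\iota_x:H_3(K)\to H_3(L_K)$, and
$\iota_x-\iota_{x'}$ takes values in the torsion of $R$. Thus
$\iota_{gx}-\iota_{gx'}=\iota_x-\iota_{x'}$. Finally, $H^4_K(L)$ is finite, so
it equals $\operatorname{Ext}(H_3(L_K),\Z)$, and $y\mapsto y(x)$ is the map
induced by $\iota_x$. \qed

\section{The components of the fixed point sets}

Since $G$ preserves orientation, the fixed set of a nontrivial subgroup is a
disjoint union of circles and 3--manifolds. We first show that $G$ can hardly
move the circles.

\begin{lem}\label{circle.lem}
Let $H\subset G$ be a nontrivial $p$-group and $C$ a circle component of $L^H$.
If $gC\neq C$ for some $g\in G$, then $L^H=C\cup gC$. In particular, $g$ has
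even order.
\end{lem}

Proof. The normal representation of $H$ along $C$ is faithful, preserves
orientation and has no trivial summand. So it is a sum of two nontrivial
complex characters. One of them is faithful, since $H$ is a cyclic $p$-group.
Its Euler class in $H^4(H)$ is therefore nonzero.

Let $y\in H^4_H(L)$ be the equivariant Thom class of $C$. For $x\in L^H$ we
have $y(x)\neq0$ exactly when $x\in C$. So $y(gx)-y(x)\neq0$ on $C$, and by
(\ref{coh.lem}.4) on all of $L^H$. Thus $L^H=C\cup g^{-1}C$, and $g$
interchanges the two components. \qed

\begin{defn}\label{mult.defn}
Let $G$ be a nontrivial $p$-group, $K$ its subgroup of order $p$ and $F:=L^K$.
Let $E$ be a 3--dimensional component of $F$, with normal bundle $\nu$. Its
{\it multiplicity} $m(E)$ is the order of the subgroup fixing $E$ pointwise.

If $m(E)>2$, a generator of this subgroup rotates the normal planes by an angle
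other than $0,\pi$, and this orients $\nu$. As $G$ is abelian, we obtain:
\begin{enumerate}
\item If $m(E)>2$, then $E$ is orientable, and every $g\in G$ with $gE=E$
preserves its orientation.
\end{enumerate}

An oriented $E$ has an equivariant Thom class $e_E\in H^2_K(L)$. It restricts
to $0$ on $F\setminus E$, and $e_E(x)$ generates $H^2(K)$ for $x\in E$. If
$p=2$, then $e_E$ is defined modulo 2 for every $E$. Let $v$ generate
$H^1(K,\Z/2)$. Since $K$ acts on $\nu$ by $-1$, the equivariant
Stiefel--Whitney classes of $\nu$ are
$$
w_1^K(\nu)=w_1(E),\qquad w_2^K(\nu)=e_E|_E=v^2+v\,w_1(E)+w_2(\nu).
\eqno{(\ref{mult.defn}.2)}
$$
\end{defn}

\begin{lem}\label{inv.lem}
With this notation, assume that $E$ is nonorientable, or that some element of
$G$ maps $E$ to itself and reverses its orientation. Then $m(E)=2$ and $E$ is
$G$-invariant.
\end{lem}

Proof. By (\ref{mult.defn}.1), $p=m(E)=2$. Let $E$ be nonorientable. By
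(\ref{coh.lem}.1), $g^*e_E-e_E$ lies in $H^2(K,\Z/2)$, which is killed by
$Sq^1$. So $Sq^1e_E$ is $G$-invariant. It vanishes on $F\setminus E$, while its
restriction to $E$ contains the nonzero term $v^2w_1(E)$. Hence $E$ is
$G$-invariant.

In the other case $[E]=-[E]$ in the torsion free group $H_3(L)$, so $[E]=0$.
Then $e_E\in H^2(K)$ by (\ref{coh.lem}.1). Thus $e_E(x)$ is independent of
$x\in F$, and $F=E$. \qed

\section{Involutions and the second Stiefel--Whitney class}

We keep the notation of (\ref{mult.defn}). Note that $i(L)\neq1$ if and only if
$w_2(L)$ lifts to $H^2(L,\Z/4)=\Hom(H_2(L),\Z/4)$, that is, if and only if
$Sq^1w_2(L)=0$.

\begin{prop}\label{w2.prop}
Let $p=2$. If $F$ has a nonorientable component, then $i(L)=1$. Otherwise
$i(L)\in\{0,\infty\}$.
\end{prop}

Proof. Let $w_i^K$ be the equivariant Stiefel--Whitney classes of $L$. We have
$w_1^K=0$, so $w_3^K=Sq^1w_2^K$.

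Let $E$ be a nonorientable component and assume that $i(L)\neq1$. The class
$v^2$ is integral, so (\ref{coh.lem}.1) shows that $w_2^K$ lifts to
$H^2_K(L,\Z/4)$. Hence $w_3^K=0$. But by (\ref{mult.defn}.2), the coefficient
of $v^2$ in $w_3^K|_E$ is $w_1(E)\neq0$. This proves the first claim.

Now let all components be orientable, and put
$$
y:=w_2^K+\sum_E e_E\in H^2_K(L,\Z/2).
$$
An orientable 3--manifold is parallelizable, so $y$ vanishes on every $E$. On a
circle of $F$ the total equivariant Stiefel--Whitney class is $(1+v)^4$, so $y$
vanishes there too. Thus $y|_F=0$. The $e_E$ are integral, so the integral
Bockstein of $y$ restricts to that of $w_2(L)$. By (\ref{coh.lem}.3) the latter
is divisible by 2. Hence $i(L)\neq1$, and $T\cong A+A$ by (\ref{sb.thm}.1).

If $F=\emptyset$, then $\ker\alpha_K\subset 2T$ by (\ref{coh.lem}.2--3). So
$T/2T$ is cyclic, $T$ has odd order, and we are done.

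If $F\neq\emptyset$, every $z\in T$ lies in $H^3_K(L)$. The product $yz$ comes
from
$$
H^5_K(L,F;\Z/2)=H^5_c\bigl((L\setminus F)/K,\Z/2\bigr),
$$
and this group pulls back to zero on the connected double cover $L\setminus F$.
So $yz$ restricts to $0$ in $H^5(L,\Z/2)$. The products $e_Ez$ restrict to
torsion classes in $H^5(L)=\Z$, hence also to $0$. Thus $w_2(L)z=0$. By
Poincar\'e duality, $w_2$ vanishes on the torsion of $H_2(L)$. \qed

\begin{prop}\label{count.prop}
For any $p$, the set $F$ has at most $k+1$ orientable 3--dimensional
components. If it has $k+1$ of them, then it has no other components, and if
moreover $p=2$, then $w_2(L)=0$.
\end{prop}

Proof. Let $E_1,\dots,E_r$ be these components and choose $x_i\in E_i$. By
(\ref{coh.lem}.1), the space $W:=H^2_K(L)\otimes\Z/p$ has dimension $k+1$. The
map
$$
W\to H^2(K)^r,\qquad y\mapsto\bigl(y(x_1),\dots,y(x_r)\bigr)
$$
takes the $e_{E_i}$ to a basis. So $r\leq k+1$.

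If $r=k+1$, this map is an isomorphism. Then $u$ is a combination of the
$e_{E_i}$. Since $u(x)\neq0$ for all $x\in F$, we get $F=\bigcup E_i$.

Assume also that $p=2$. By (\ref{w2.prop}), $w_2(L)$ is the reduction of an
integral class, so $w_2^K\in W$ by (\ref{coh.lem}.1). It has the value $v^2$ at
every $x_i$. Therefore $w_2^K=v^2$, which restricts to $0$ on $L$. \qed

\section{Torsion classes and multiplicities}

The next result is the main step in the proof of (\ref{main.thm}).

\begin{prop}\label{key.prop}
Let $G=\Z/p^N$. If $1\leq j<N$ and $c(p^j)>0$, then $F$ has a 3--dimensional
component of multiplicity exactly $p^j$.
\end{prop}

Proof. Passing to a subgroup, we may assume that $N=j+1$. Let $H\subset G$ be
the subgroup of order $p^j$. Suppose that there is no such component. Then
every component of $L^H$ is either a circle or a 3--manifold fixed by $G$.

If $p^j=2$, all components of $F$ are then orientable by (\ref{mult.defn}.1),
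so $i(L)\neq1$ by (\ref{w2.prop}). Hence $c(p^j)$ is even in all cases, and
$H^3(L)$ has a direct summand $S\cong(\Z/p^j)^2$. Any homomorphism from $S$ to
a cyclic group kills an element of $S\setminus pS$. In particular, by
(\ref{coh.lem}.2) there is a $z\in S\setminus pS$ that lies in $H^3_H(L)$.

For such a $z$, put $z':=p^{j-1}z$. Then $z'\notin p^jH^3(L)$. We will choose
$z$ so that $z'$ restricts to $0$ in $H^3_H(F)$, which contradicts
(\ref{coh.lem}.3). The transfer of $z'$ restricts to $pz'=0$ in $H^3(L)$, so by
(\ref{coh.lem}.2)
$$
\tr_H^G z'=0\quad\text{in } H^3_G(L).
\eqno{(\ref{key.prop}.1)}
$$

\medskip
{\it Step 1.} The K\"unneth formula gives a map
$$
\pi:H^3_H(L)\to H^1(L^H,H^2(H))=\Hom(H_1(L^H),H^2(H)).
$$
We claim that $z$ can be chosen with $\pi(z')=0$.

Assume first that every component $Y$ of $L^H$ is $G$-invariant. If $G$ fixes
$Y$, the transfer induces the map $\Hom(H_1(Y),H^2(H))\to\Hom(H_1(Y),H^2(G))$,
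which is injective by (\ref{setup.say}). Otherwise $Y$ is a circle, and $G/H$
acts freely on it because $L^G$ has no isolated points. Up to homotopy,
$Y_H\to Y_G$ is then the product of $BH$ with the covering $Y\to Y/G$. For a
connected covering of a circle, the transfer is an isomorphism on $H^1$. In
both cases (\ref{key.prop}.1) shows that $\pi(z')$ vanishes on $Y$.

If some component is not $G$-invariant, then $L^H=C\cup gC$ for a circle $C$,
by (\ref{circle.lem}). Now $S\subset H^3_H(L)$ by (\ref{coh.lem}.2). Since
$H^1(C,H^2(H))$ is cyclic, we can choose $z\in S\setminus pS$ such that
$\pi(z)$ vanishes on $C$. As $g^*z=z$, it also vanishes on $gC$.

\medskip
{\it Step 2.} Let $f:F_H\to F/H$ be the projection. We claim that
$z'|_F=f^*\xi$ for a torsion class $\xi\in H^3(F/H)$.

The stalks of $R^bf_*\Z$ are the groups $H^b(H_x)$, where $H_x$ is the
stabilizer of $x$. They vanish for odd $b$. With $\mathcal R:=R^2f_*\Z$, the
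Leray spectral sequence gives an exact sequence
$$
H^3(F/H)\stackrel{f^*}{\longrightarrow}H^3_H(F)\longrightarrow
H^1(F/H,\mathcal R).
$$
Outside $L^H$ the stalks of $\mathcal R$ are killed by $p^{j-1}$. So
$p^{j-1}\mathcal R$ is the constant sheaf $p^{j-1}H^2(H)$ on the closed subset
$L^H$. Multiplication by $p^{j-1}$ on $H^1(F/H,\mathcal R)$ factors through
$$
H^1(F/H,p^{j-1}\mathcal R)=\Hom\bigl(H_1(L^H),p^{j-1}H^2(H)\bigr).
$$
The image of $z$ in this group is $\pi(z')=0$. Hence $z'|_F=f^*\xi$ for some
$\xi$. This $\xi$ is torsion, since $f^*$ is a rational isomorphism.

\medskip
{\it Step 3.} It remains to show that $\xi=0$.

Let $E$ be a 3--dimensional component of $F$ and $\bar E$ its image in $F/H$.
The points of $E$ with a larger stabilizer than the generic one form finitely
many circles. Removing their images from $\bar E$ leaves a connected
3--manifold $\bar E^0$, and $H^3(\bar E)=H^3_c(\bar E^0)$. If $\bar E^0$ is
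orientable, this group is $\Z$, and $\xi$ vanishes on $\bar E$.

Otherwise $H^3(\bar E)=\Z/2$, generated by the class $\eta$ of a general point.
By (\ref{inv.lem}), $m(E)=2$ and $E$ is $G$-invariant. The orientation systems
of $E$ and $\nu$ are equivariantly isomorphic. So the twisted equivariant Euler
class of $\nu$ defines, for each subgroup $J\subset G$, a map
$$
\lambda_J:H^3_J(E)\to H^2(J),\qquad y\mapsto\int_E y\cdot e(\nu),
$$
where we integrate along the fibers of $E_J\to BJ$. These maps commute with
transfers.

A general point $x\in E$ has stabilizer $K=\Z/2$. Let $[x]\in H^3_K(E)$ be its
Thom class. Then $f^*\eta$ is the class of the $H$-orbit of $x$, which is
$\tr_K^H[x]$. Also $\lambda_K[x]$ is the Euler class of $\nu_x$, which is the
generator $u$ of $H^2(K)$. Therefore
$$
\lambda_G\bigl(\tr_H^Gf^*\eta\bigr)=\tr_K^Gu\neq0.
$$
By (\ref{key.prop}.1), $\xi|_{\bar E}$ cannot be $\eta$, so it is $0$. \qed

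\begin{say}[Proof of (\ref{main.thm})]
Fix $p\mid n$ and let $G$ be the Sylow $p$-subgroup of the group generated by
the diffeomorphism. By (\ref{key.prop}), $F$ has $s_p(n)$ components of
dimension 3 with distinct multiplicities. By (\ref{mult.defn}.1), at most one
of these is nonorientable. If none is, then $s_p(n)\leq k+1$ by
(\ref{count.prop}). If one is, then (\ref{count.prop}) allows at most $k$
orientable ones, and again $s_p(n)\leq k+1$.

Part (2) follows from (\ref{w2.prop}). If $p=2$ and $i(L)=\infty$, then all
components are orientable by (\ref{w2.prop}). Since $w_2(L)\neq0$, at most $k$
of them have dimension 3, by (\ref{count.prop}). This gives (3). \qed
\end{say}

\begin{say}[Proof of (\ref{circle.cor})]
It is clear that (1) implies (2). By Minkowski's theorem, the orders of the
finite subgroups of $\operatorname{Aut}H_*(L)$ all divide some number $M$. The
$M$th power of a diffeomorphism of order $Mn_0$ is then homologically trivial,
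so (2) implies (3).

For $n=n_0$ the conditions (\ref{main.thm}.1--3) imply (\ref{kol.say}.1--3);
note that (\ref{kol.say}.2) is automatic if $|T|$ is odd. So (3) implies (1) by
\cite[Thm.3]{kol}. \qed
\end{say}

\section{Construction of periodic diffeomorphisms}

In this section $G=\Z/n\subset S^1$, and $\C(a)$ is the representation of $S^1$
of weight $a$. A fixed point of $G$ has {\it type} $a$ if its tangent
representation is $\R+\C(1)+\C(a)$. We can form the equivariant connected sum
at two points of the same type, and this preserves homological triviality.
Points of a given type are never isolated, so no type is lost in the process.

\begin{const}[Linear pieces]\label{lin.const}
The following actions extend to $S^1$, so they are homologically trivial.
\begin{enumerate}
\item The unit sphere $S^5(a)\subset\R^2+\C(1)+\C(a)$ has points of type $a$.
\item Let $\lambda$ be the equivariant complex line bundle on
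$S^2\subset\R+\C(1)$ with weights $a$ and $b$ at the poles. Its degree is
$\pm(a-b)$. The sphere bundle $B(a,b)$ of $\lambda+\R^2$ has points of types $a$
and $b$. It is simply connected, it has $H_2=\Z$, and it is spin exactly when
$a-b$ is even.
\item The Wu manifold $SU(3)/SO(3)$ has $H_2=\Z/2$ and $w_2\neq0$. Its isotropy
representation is the 5--dimensional irreducible one, so the action of
$SO(2)\subset SO(3)$ has a point of type 2.
\end{enumerate}
\end{const}

\begin{const}[Surgery on an invariant link]\label{link.const}
Let $a,q\geq1$ with $q\equiv0$ or $q\equiv a$ modulo $n$. We construct a
homologically trivial $G$-action, with a point of type $a$, on the simply
connected spin manifold $M_q$ with $H_2=(\Z/q)^2$.

In the chart $\R+\C(1)+\C(a)$ of $S^5(a)$ consider the disjoint invariant
2--spheres
$$
\Sigma_1=\{(x,z,0):x^2+|z|^2=1\},\qquad
\Sigma_2=\{(x,z,z^a):(x-c)^2+|z|^2=1\},
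$$
where $c=1$ or $c=3$. Both have equivariantly trivial normal bundle, since
$\Sigma_2$ is the image of $\Sigma_1$ under the equivariant diffeomorphism
$(x,z_1,z_2)\mapsto(x+c,z_1,z_2+z_1^a)$. Intersecting $\Sigma_2$ with the flat
ball bounded by $\Sigma_1$, we find that the linking number is $\pm a$ for
$c=1$ and $0$ for $c=3$.

The group acts freely on $(z_1\neq0)$. In the quotient of this open set, push a
finger of $\Sigma_1/G$ across $\Sigma_2/G$. This lifts to an equivariant
isotopy of $\Sigma_1$ that crosses $\Sigma_2$ exactly $n$ times. All crossings
have the same sign, and we can choose this sign. By repeating the move we make
the linking number $\pm q$.

Now attach two equivariant 3--handles to $D^6$ along the spheres. The result is
2--connected, with intersection matrix
$\pm\left(\begin{smallmatrix}0&q\\-q&0\end{smallmatrix}\right)$. Its boundary
is therefore $M_q$. The group $H_2(M_q)$ is generated by the two belt spheres,
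which $G$ rotates. So the action is homologically trivial. The points $(x,0,0)$
with large $x$ still have type $a$.
\end{const}

The torsion of order prime to $n$ is inserted along invariant circles.

\begin{defn}
Write $G=P\times Q$ with $P,Q$ of relatively prime orders. A {\it $P$-tube} is
an invariant $S^1\times D^2\times D^2\subset L$ on which $Q$ acts by rotating
the first factor and $P$ by rotating the second, both effectively. It contains
any number of disjoint $P$-tubes.

For $P=1$, every effective orientation preserving action has a $P$-tube.
Indeed, the set where $G$ acts freely is connected. In its quotient choose an
embedded loop that maps to a generator of $G$, and lift a tubular neighborhood.
\end{defn}

\begin{lem}\label{tube.lem}
Let $G$ act homologically trivially on a simply connected $L$ with a $P$-tube.
By replacing the tube, we obtain a homologically trivial action on a simply
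connected $L'$ with $H_2(L')=H_2(L)+A$, where $w_2$ is unchanged on $H_2(L)$.
Each of the following is possible.
\begin{enumerate}
\item $A=(\Z/q)^2$ and $w_2|_A=0$, if $|P|$ divides $q$ and $(q,|Q|)=1$.
\item $A=(\Z/2^j)^2$ and $w_2|_A\neq0$, if $P=1$ and $n$ is odd.
\item $A=\Z/2$ and $w_2|_A\neq0$, if $P=1$ and $n$ is odd.
\end{enumerate}
\end{lem}

Proof. Put $d:=|Q|$ and $\delta_d(t):=1+t+\cdots+t^{d-1}$. Let $V$ be a closed
simply connected 4--manifold with a $P$-action that contains an invariant
$D^2\times D^2$ as above. Let $\phi$ be an equivariant diffeomorphism of $V$
which is the identity near this ball. Assume that on $H_2(V)$ the map $\phi-1$
is injective and $\delta_d(\phi)$ is invertible, and that $P$ acts trivially on
$A:=\coker(\phi-1)$.

Let $V^0$ be the complement of the open ball and set
$$
U:=(\R\times V^0)/\langle\tau^d\rangle,\qquad\tau(s,x):=(s+1,\phi(x)).
$$
Then $Q=\langle\tau\rangle/\langle\tau^d\rangle$ and $P$ act on $U$, and
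$\partial U$ is the boundary of a $P$-tube. We have
$H_2(U)=\coker(\phi^d-1)=A$, with trivial $G$-action and with $w_2$ induced by
$w_2(V)$. Replace the tube by $U$. The map $\pi_1(\partial U)\to\pi_1(U)$ is an
isomorphism, so the van Kampen and Mayer--Vietoris theorems give $\pi_1(L')=1$
and $H_2(L')=H_2(L)+A$. It remains to find $V$ and $\phi$.

For (1), attach $q$ handles of index 2 to $S^1\times D^2\times D^2$ along the
circles $S^1\times\{\zeta\}\times\{0\}$, $\zeta^q=1$. Choose framings that are
permuted by the rotation $\rho$ of order $q$ of the second factor. We get a
simply connected spin 5--manifold $B$ with an action of
$\langle\rho\rangle\supset P$. Let $V:=\partial B$. It is simply connected,
since the handles have index at most 2. Define $\phi$ by untwisting $\rho$,
through rotations, near one of its fixed points on $V$. There is an exact
sequence
$$
0\to H^2(B)\to H_2(V)\to H_2(B)\to0,\qquad H_2(B)\cong\Z[t]/(\delta_q),
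$$
where $\phi$ acts as $t$. On $H_2(B)$ and on its dual, $\phi-1$ is injective
with cokernel $\Z/q$. On both, $\delta_d(\phi)$ is invertible, because
$(\delta_d,\delta_q)=(1)$ in $\Z[t]$. Also $P$ acts on $H_2(V)$ by powers of
$\phi$. So the assumptions hold, $|A|=q^2$, and $A$ maps onto $\Z/q$. Since $A$
is the second homology of the simply connected manifold $U\cup D^2\times S^3$,
(\ref{sb.thm}) gives $A\cong(\Z/q)^2$.

For (2), take $q=2^j$ and compose $\rho$ with the twist
$(s,z_1,z_2)\mapsto(s,z_1,sz_2)$. Use this map to carry a framing from the
first circle to the others. After $q$ steps the framing returns to its original
class, since $q$ is even and $\pi_1(SO(3))=\Z/2$. So, after an isotopy, the map
extends to the resulting $B$ and permutes the handles cyclically. Consecutive
handles induce different spin structures on $S^1\times D^4$, so $B$ and $V$ are
not spin. Isotope the map of $V$ to be the identity near a ball. The rest is as
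before.

For (3), take $V=\C{\mathbb P}^2$ and $\phi$ isotopic to complex conjugation.
Then $\phi=-1$ on $H_2(V)$, and $\delta_d(-1)=1$. \qed

\begin{say}[Proof of (\ref{main.thm.2})]
Necessity is (\ref{main.thm}), so assume that (\ref{main.thm}.1--3) hold. Let
$L_1$ be the simply connected manifold whose second homology is obtained from
$H_2(L)$ by omitting the torsion of order prime to $n$. We take $i(L_1)=0$ if
$n$ is odd and $0<i(L)<\infty$, and $i(L_1)=i(L)$ otherwise. By (\ref{sb.thm})
and the case $P=1$ of (\ref{tube.lem}), it is enough to construct an action on
$L_1$. Call a power $p^i$ with $p\mid n$ and $c(p^i)>0$ {\it small} if
$p^{i+1}\mid n$, and {\it large} otherwise.

\medskip
{\it The case $n=p^N$.} Choose positive integers $a_0,\dots,a_k$ as follows.
List the small powers first; there is room for them by (\ref{main.thm}.1). Fill
the remaining places with 1 if $p$ is odd, and with 2 if $p=2$. So far all the
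$a_l$ have the same parity.

If $i(L_1)=\infty$, then $k\geq1$, and we change the parity of $a_k$. For odd
$p$ we add $n$ to it. For $p=2$ the last place was not used for a small power,
by (\ref{main.thm}.3), and we put $a_k=1$.

The equivariant connected sum
$$
S^5(a_0)\,\#\,B(a_0,a_1)\,\#\cdots\#\,B(a_0,a_k)
$$
has $H_2=\Z^k$ and points of all the types $a_l$. It is nonspin exactly when
$i(L_1)=\infty$.

If $p=2$ and $i(L_1)=1$, then 2 is among the $a_l$. We add $c(2)$ copies of the
Wu manifold at points of type 2. By (\ref{sb.thm}.1), the remaining torsion is
a sum of groups $(\Z/q)^2$. A small $q$ is congruent to some $a_l$ modulo $n$,
and a large $q$ is divisible by $n$. In either case (\ref{link.const}) lets us
add a copy of $M_q$. By (\ref{main.thm}.2) we have covered all possible values
of $i(L_1)$, and the result is $L_1$ by (\ref{sb.thm}).

\medskip
{\it The case without critical primes.} For each $p\mid n$, keep in $H_2(L_1)$
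the summands of small order and those of the least large order, if there is
one. Keep also $\Z^k$. Let $L_0$ be the simply connected manifold with this
homology and $i(L_0)=i(L_1)$. Since no prime is critical, $L_0$ satisfies
(\ref{kol.say}.1--3).

The circle action on $L_0$ constructed in \cite[Sec.5]{kol} has a branch
surface of multiplicity $m$ for every prime power $m$ that is the order of a
summand of $H_2(L_0)$. Near a general orbit over this surface the action is
$$
t\cdot(s,z_1,z_2)=(t^ms,\,t^bz_1,\,z_2),\qquad (b,m)=1.
$$
Let $m$ be the least large power of $p$, and let $P$ be the Sylow $p$-subgroup
of $G=P\times Q$. Then $|P|$ divides $m$. The substitution $z_1\mapsto sz_1$
changes $b$ by $m$, so we can assume that $|Q|$ divides $b$. This is a
$P$-tube. Tubes for different primes can be chosen disjoint, and
(\ref{tube.lem}.1) adds the missing summands of large order. \qed
\end{say}

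\section{Composite orders and Reidemeister torsion}

In this section $p=13$ and $\ell=19$, and $\zeta_m$ is a primitive $m$th root
of unity. What matters is that both primes are $1$ modulo 3 and that neither is
a cube modulo the other:
$$
19^4\equiv9\pmod{13},\qquad 13^6\equiv11\pmod{19}.
$$

\begin{lem}\label{unit.lem}
Let $\epsilon$ be a unit of $\Z[\zeta_{p\ell}]$. Assume that
$$
\epsilon\equiv\epsilon_1(1-\zeta_\ell)^a \bmod(1-\zeta_p),\qquad
\epsilon\equiv\epsilon_2(1-\zeta_p)^b \bmod(1-\zeta_\ell)
$$
for integers $a,b$ and units $\epsilon_1\in\Z[\zeta_\ell]$,
$\epsilon_2\in\Z[\zeta_p]$. Then $a\equiv b\pmod 3$.
\end{lem}

Proof. Let $\kk_p\subset\Q(\zeta_p)$ and $\kk_\ell\subset\Q(\zeta_\ell)$ be the
cubic subfields, $\mathfrak p$ and $\mathfrak l$ their ramified primes, and
$\kk:=\kk_p\kk_\ell$. For a unit $\eta$ of $\kk$ put
$$
\varphi_p(\eta):=\bigl(N_{\kk/\kk_p}\eta\bmod\mathfrak p\bigr)
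\in{\mathbb F}_p^*/\pm1,
$$
and define $\varphi_\ell$ in the same way. These homomorphisms are Galois
invariant. Their cubes are trivial, since $N_{\kk/\Q}\eta=\pm1$.

Let $\eta_0$ and $\eta_1$ be the norms to $\kk$ of the units
$1-\zeta_p\zeta_\ell$ and $\epsilon$. Then
$$
\varphi_p(\eta_0)=\ell^{(p-1)/3}\neq1,\qquad
\varphi_\ell(\eta_0)=p^{(\ell-1)/3}\neq1,
$$
and the assumption gives $\varphi_p(\eta_1)=\varphi_p(\eta_0)^a$ and
$\varphi_\ell(\eta_1)=\varphi_\ell(\eta_0)^b$.

The units of $\kk_p$ modulo $\pm1$ form a free module of rank 1 over
$\Z[\zeta_3]$, where $\zeta_3$ acts as a generator of the Galois group. Since
$\varphi_p(\eta_0)\neq1$, the element $N_{\kk/\kk_p}\eta_0$ is not divisible by
$1-\zeta_3$. So it generates a submodule whose index $d$ is prime to 3. Hence
there is a $\theta\in\Z[\operatorname{Gal}(\kk/\Q)]$ such that
$\eta:=\pm\eta_1^d\eta_0^{-\theta}$ satisfies $N_{\kk/\kk_p}\eta=1$. Let $e$ be
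the sum of the coefficients of $\theta$. From $\varphi_p(\eta)=1$ we get
$da\equiv e\pmod3$.

By Hilbert's Theorem 90, $\eta=\sigma(y)/y$, where $\sigma$ generates
$\operatorname{Gal}(\kk/\kk_p)$. As $\ell$ is not a cube modulo $p$, the prime
$\mathfrak l$ is inert in $\kk$. So the valuation of $N_{\kk/\kk_\ell}y$ at
$\mathfrak l$ is divisible by 3. Thus $N_{\kk/\kk_\ell}y$ is a power of $\ell$
times an element $y'$ that is a unit at $\mathfrak l$. Then
$$
N_{\kk/\kk_\ell}\eta=\sigma(y')/y'\equiv1\bmod\mathfrak l.
$$
Therefore $\varphi_\ell(\eta)=1$, and $db\equiv e\pmod3$. \qed

\begin{say}[Reidemeister torsion]\label{reid.say}
We recall some standard facts; see \cite{mil}. Let $C$ be a finite complex of
based free modules over the integers of a number field, and assume that it is
acyclic over the field. Its torsion $\Delta$ is a nonzero element of the field,
normalized so that multiplication by $x$ from degree 1 to degree 0 has torsion
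$x$.

The valuation of $\Delta$ at a prime $\mathfrak q$ is
$\sum(-1)^i\operatorname{length}H_i(C)_{\mathfrak q}$. If $C$ is acyclic modulo
$\mathfrak q$, then $\Delta$ is a unit at $\mathfrak q$ and reduces to the
torsion of $C/\mathfrak qC$. Torsion is multiplicative in short exact sequences
of based acyclic complexes, up to a sign that depends only on the ranks.
\end{say}

\begin{say}[Proof of (\ref{main.thm.3})]
The existence claims follow from (\ref{main.thm.2}). Suppose that
$G=P\times Q$, with $P=\Z/p^2$ and $Q=\Z/\ell^2$, acts effectively and
homologically trivially on $L$. The arguments in Steps 1--3 also apply with $p$
and $\ell$ interchanged.

\medskip
{\it Step 1. The fixed sets.} Let $P_1\subset P$ have order $p$. Since $k=0$,
(\ref{key.prop}) and (\ref{count.prop}) show that $E:=L^{P_1}$ is a connected
orientable 3--manifold of multiplicity $p$. Hence $L^P$ is a union of circles,
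say $\rho_p\geq0$ of them. They are $G$-invariant by (\ref{circle.lem}). Let
$\rho$ be the number of circles in $L^G$. The other $\rho_p-\rho$ circles are
rotated nontrivially by $Q$.

We claim that $Q$ acts trivially on the mod $p$ homology of $L/P$. Let $K=\Z/p$
and $Q$ have commuting actions on a finite complex $Y$, with $Q$ trivial on
$H^*(Y,\Z/p)$. Since $|Q|$ is prime to $p$, it acts trivially on
$H^*_K(Y,\Z/p)$. In large degrees this equals $H^*_K(Y^K,\Z/p)$, so $Q$ acts
trivially on $H^*(Y^K,\Z/p)$. It then acts trivially on
$H^*_K(Y,Y^K;\Z/p)=H^*(Y/K,Y^K;\Z/p)$, and so on $H^*(Y/K,\Z/p)$. Applying this
to $L$ and then to $L/P_1$ proves the claim.

\medskip
{\it Step 2. The congruences.} Fix an equivariant triangulation of $L$ in which
stabilizers fix their simplices pointwise. Let $\chi$ and $\psi$ be characters
of $G$ of orders $p$ and $\ell$. Using $\chi$, $\psi$ and $\chi\psi$
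respectively, form the complexes
\begin{gather*}
C_\chi:=C_*(L,L^P)\otimes_G\Z[\zeta_p],\qquad
C_\psi:=C_*(L,L^Q)\otimes_G\Z[\zeta_\ell],\\
C_{\chi\psi}:=C_*(L,L^P\cup L^Q)\otimes_G\Z[\zeta_{p\ell}].
\end{gather*}
They are free, and a choice of one oriented simplex in each orbit gives bases.

Let $\kappa$ be a field on which $G$ acts by a nontrivial character. Then
$C_*(L)\otimes_G\kappa$ is acyclic. This follows from Step 1 in characteristics
$p$ and $\ell$, and from homological triviality in the others. So $C_\chi$ is
acyclic modulo every prime not over $p$, and $C_\psi$ modulo every prime not
over $\ell$. Their torsions have the form
$$
\Delta_\chi=(\text{unit})\cdot(1-\zeta_p)^{m_p},\qquad
\Delta_\psi=(\text{unit})\cdot(1-\zeta_\ell)^{m_\ell}.
$$

Similarly, $C_{\chi\psi}$ is acyclic modulo the primes not over $p\ell$. Over a
residue field $\kappa$ of characteristic $p$ the character $\chi$ becomes
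trivial, and there is a based exact sequence
$$
0\to C_*(L^P,L^G)\otimes_G\kappa\to C_\psi\otimes\kappa\to
C_{\chi\psi}\otimes\kappa\to0.
$$
A circle rotated by $Q$ gives an acyclic complex with torsion $1-\zeta_\ell$,
up to a unit of $\Z[\zeta_\ell]$ that does not depend on $\kappa$. So
$C_{\chi\psi}$ is acyclic modulo all primes, and its torsion $\epsilon$ is a
unit. Since $(1-\zeta_p)$ is a product of distinct primes of
$\Z[\zeta_{p\ell}]$, (\ref{reid.say}) shows that $\epsilon$ satisfies the
assumptions of (\ref{unit.lem}) with
$$
a=m_\ell-(\rho_p-\rho),\qquad b=m_p-(\rho_\ell-\rho).
$$
We conclude that
$$
m_p+\rho_p\equiv m_\ell+\rho_\ell\pmod3.
\eqno{(*)}
$$

\medskip
{\it Step 3. The exponents.} Let $r:=\dim pT/p^2T$. This is 2 for the prime
$p$, and the corresponding number for $\ell$ is 0. We prove that
$m_p+\rho_p=3+r$. This contradicts $(*)$ and finishes the proof.

The group $P_1$ acts by rotations about $E$, so $Y:=L/P_1$ is an oriented
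topological manifold. The Leray spectral sequence of $L_{P_1}\to Y$ gives
$H^1(Y)=0$ and an exact sequence
$$
0\to H^2(Y)\to H^2_{P_1}(L)\to H^0(E,\Z/p)\to H^3(Y)\to H^3_{P_1}(L)\to
H^1(E,\Z/p).
$$
By (\ref{coh.lem}.1--2), $H^2_{P_1}(L)=H^2(P_1)$ maps isomorphically to
$H^0(E,\Z/p)$, and $H^3_{P_1}(L)=T$. So $H^2(Y)=0$, hence $H^4(Y)=0$ by
duality, and $pT\subset H^3(Y)\subset T$. A class in $H^3(Y)$ restricts to zero
in $H^3(E)=\Z$, so (\ref{coh.lem}.3) gives $H^3(Y)=pT$. In particular,
$K:=P/P_1$ acts trivially on $H^*(Y)$. Its fixed set is $Z:=L^P$.

Write $\len$ for the length of the $p$-primary part of a finite group, and put
$t:=\len pT$ and $h^i:=\len H^i(Y/K)$. Let $C':=C_*(Y,Z)\otimes_K\Z[\zeta_p]$.
After localizing at $p$, the complex $C_\chi$ is the $Q$-invariant summand of
$C'$. The complementary summand is acyclic modulo $1-\zeta_p$ by Step 1, hence
acyclic. So $m_p=\sum(-1)^i\len H_i(C')$. There are exact sequences
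\begin{gather*}
0\to C_*(Y/K)\stackrel{\tr}{\longrightarrow}C_*(Y)\to C''\to0,\\
0\to C_*(Z,\Z/p)\to C''\to C'\to0.
\end{gather*}
The Euler characteristic of $Z$ is 0. The transfer is multiplication by $p$ on
$H_0$ and an isomorphism on $H_5$. The other homology groups of $Y$ and $Y/K$
are finite, and $H_4(Y/K)=0$ because $H^5(Y/K)=\Z$. Therefore
$$
m_p=1+t+h^2-h^3+h^4.
$$

The spectral sequence for $H^*_K(Y)$ has only the rows $0,3,5$. Assume first
that $Z=\emptyset$. Then $H^*_K(Y)=H^*(Y/K)$ vanishes in large degrees. For
large even $i$ the group $E_2^{i,3}=(\Z/p)^r$ is not hit, so it injects into
$E_2^{i+4,0}=\Z/p$. As $r$ is even, $r=t=0$. Thus $h^2=h^4=1$, $h^3=0$ and
$m_p=3$, as claimed.

If $Z\neq\emptyset$, the spectral sequence degenerates: a fixed point splits
off the bottom row, and its Thom class lifts the generator of $H^5(Y)$. So
$H^2_K(Y)$, $H^3_K(Y)$ and $H^4_K(Y)$ have lengths $1$, $t$ and $1+r$.
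Comparison with $H^*_K(Z)$ in a large even degree gives $\rho_p=1+r$. Now use
the exact sequence
$$
\cdots\to H^i(Y/K)\to H^i_K(Y)\to H^i(Z\times BK,Z)\to H^{i+1}(Y/K)\to\cdots.
$$
The third group is zero for $i\leq1$ and has length $\rho_p$ for $i\geq2$. For
$i=4$ it maps trivially to $H^5(Y/K)=\Z$. Hence
$$
h^2-h^3+h^4=(2+r-t)-\rho_p=1-t.
$$
Thus $m_p=2$ and $m_p+\rho_p=3+r$. \qed
\end{say}

\end{document}
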